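# Positive energy and the dual theory of 3D asymptotically flat spin $N$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

The known boundary dual of asymptotically flat higher spin gravity in three dimensions is a theory of free fields. For real fields its energy is non-negative, so it contains neither Minkowski space nor the conical defects. For every $N$, we find all sectors of the theory with spins $2,\dots,N$ in which the Bondi energy is bounded from below, and we give the dual action in each. A holonomy admits such a sector exactly when its Jordan form obeys a parity rule. The sector is then unique, and we compute its sharp energy bound. This gives a positive energy theorem for all $N$ and, for $N\ge3$, a mass gap of $3/[8G(N+1)]$ between Minkowski space and the other such sectors.

## 1 Introduction

Three dimensional gravity coupled to massless fields of spins $3,\dots,N$ is a Chern–Simons theory whose degrees of freedom live on the boundary. At zero cosmological constant its asymptotic symmetry is a higher spin extension of BMS$_3$ [2, 3]. Banerjee, Bhattacharjee, Biswas, Mitra and Mukherjee [1] reduced the spin 3 theory to an action for two pairs of free fields. González and Pino [4] had obtained an action of the same form, and gave it for every $N$. Up to a linear change of fields it is

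$$I=\kappa\int du\,d\phi\sum_{j=1}^N\Big(\zeta_j'\dot\Phi_j-\tfrac12\Phi_j'^2\Big),\qquad \sum_j\Phi_j=0 .\tag{1.1}$$

The free field description of its symmetries has since been developed further [5].

For smooth real fields the Hamiltonian of (1.1) is non-negative, while Minkowski space has energy $-1/8G$. So (1.1) covers only part of the phase space. To complete it, one must know which other sectors have energy bounded from below, and what replaces the free fields there. We call such sectors *stable*.

For Einstein gravity both answers are known. Stability follows from the theory of Virasoro coadjoint orbits [6, 7], and the dual theories are geometric actions [8]. For higher spins, Ovsienko and Khesin identified the sectors with homotopy classes of nondegenerate curves [9]. These classes have been counted for $N=3$ [10] and for closed curves [11]. Bajnok and Nógrádi studied the minima of the energy for $N=3$ through its second variation [12]. The bound in the $N=3$ Minkowski sector follows from Hildebrand's theorem on convex plane curves [13] together with the Virasoro result. We know of no classification of the stable sectors for general $N$, and of no proof that the Minkowski sector is stable for $N\ge4$.

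We solve this problem for every $N$ and every holonomy, diagonalizable or not. The main observation is that a pole in a free field can be used to lower the energy without limit. A stable sector must therefore factorize smoothly into elementary blocks, which can be analysed exactly.

Section 2 sets up the problem and proves a no-go theorem for stability. Section 3 treats the blocks. Section 4 assembles them into our main result, the classification of stable sectors with their dual actions. Section 5 compares it with quantum bounds. The appendices supply the deformation arguments.

## 2 Sectors of flat spin $N$ gravity and their energy

### 2.1 Chern–Simons formulation

The gauge algebra is $sl(N,\mathbb R)\oplus\epsilon\, sl(N,\mathbb R)$ with $\epsilon^2=0$, and gravity is principally embedded. The boundary conditions of [1–4] are $a_\phi=a+\epsilon\tilde a$ and $a_u=\epsilon a$, where

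$$a=L_1-\tfrac14\mathcal M\,L_{-1}+\sum_{s=3}^N\mathcal Q_s\,U^{(s)}_{1-s}$$

and $\tilde a$ lies along $L_{-1}$ and the $U^{(s)}_{1-s}$. The system $g'=ga$ is equivalent to a scalar equation $D\psi=0$ with smooth real $2\pi$-periodic coefficients,

$$D=\partial^N+w_2\partial^{N-2}+\dots+w_N,\qquad -w_2=\tfrac12\operatorname{tr}a^2=c_N\mathcal M,\qquad c_N=\frac{N(N^2-1)}{24}.$$

Let $\langle\cdot\rangle$ denote the average over the circle. The Bondi energy is

$$H=\frac{\langle\mathcal M\rangle}{8G}=\frac{E}{8G\,c_N},\qquad E=-\langle w_2\rangle .\tag{2.1}$$

The holonomy $M$ acts on $V=\ker D$ by $(M\psi)(\phi)=\psi(\phi+2\pi)$. A *sector* is a path component of the set of operators whose holonomy lies in a given $GL(N,\mathbb R)$ conjugacy class $C$. The sectors are the symplectic leaves of the $W_N$ algebra [9], that is, the orbits of $a$ under the asymptotic symmetries. Each is invariant under rotations.

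The Chern–Simons action reduces to the flat Wess–Zumino–Witten action [4]

$$I=\kappa\int du\,d\phi\,\operatorname{tr}\Big[\dot gg^{-1}\eta'-\tfrac12(g^{-1}g')^2\Big],\qquad \kappa=\frac1{16\pi Gc_N}.$$

To include a source without spin, take $g$ quasi-periodic with fixed holonomy and $X=g^{-1}\eta g$ periodic. Since $(\dot gg^{-1})'=g\dot ag^{-1}$, the integrand becomes $-\operatorname{tr}(X\dot a+\frac12a^2)$. The boundary condition on $\tilde a=X'+[a,X]$ leaves free the $N-1$ components of $X$ that pair with $\dot a$. Hence

$$I=\kappa\int du\,d\phi\,\Big[\sum_{s=2}^N\xi_s\dot w_s+w_2\Big],\qquad D\in\mathcal O .\tag{2.2}$$

This is the canonical action on the cotangent bundle of a sector $\mathcal O$, with Hamiltonian (2.1). Our task is to find the stable $\mathcal O$ and good coordinates on them.

### 2.2 Differential operators and blocks

For the induction we also allow a term $w_1\partial^{N-1}$, and put $E=\langle\frac12w_1^2-w_2\rangle$. Comparing coefficients gives

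$$E(D_2D_1)=E(D_1)+E(D_2),\qquad E(e^{-h}De^{h})=E(D)+\big\langle w_1h'+\tfrac N2h'^2\big\rangle .\tag{2.3}$$

These identities hold for the densities up to constant multiples of $w_1(D_1)'$ and $h''$ respectively.

Every operator is $e^{\Phi}\hat De^{-\Phi}$, where $w_1=-N\Phi'$ and $\hat D$ has no subleading term. Then

$$E(D)=E(\hat D)+\tfrac N2\langle\Phi'^2\rangle .\tag{2.4}$$

The holonomy fixes $\langle\Phi'\rangle$ and leaves $\Phi'$ otherwise free. We may therefore pass between $D$ and $\hat D$ at will.

We identify $V$ with $\mathbb R^N$ through the derivatives at $0$. Let $F_j\subset V$ be the $j$-dimensional space of solutions vanishing at $0$ to order at least $N-j$. Let $\tau_j(x,y)$ be the upper right $j\times j$ minor of the transfer matrix from $x$ to $y$. Thus $\tau_j(0,\cdot)$ is the Wronskian of $F_j$, and $\tau_j(0,2\pi)=0$ means $MF_j\cap F_{N-j}\ne0$.

As $s\to0$, the ratio $\tau_j(x,x+s)/s^{j(N-j)}$ tends to a positive constant independent of $D$. If $w_1=0$, then $\tau_0=\tau_N=1$, and the formula for complementary minors gives

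$$\tau_{N-j}(x,y)=(-1)^{j(N-j)}\tau_j(y,x).\tag{2.5}$$

We call $D$ *disconjugate* if no nonzero solution has $N$ distinct zeros in $(0,2\pi)$. We use three classical facts [14].

- Counting zeros with multiplicity gives the same notion.
- Disconjugacy is equivalent to $\tau_j(0,s)>0$ for all $j$ and all $0<s<2\pi$.
- Products and limits of disconjugate operators are disconjugate.

If also $\tau_j(0,2\pi)>0$ for all $j$, we call $D$ *strictly* disconjugate. This is an open condition. A sector is called disconjugate if all its operators are.

Next we split the holonomy. Choose an eigenvalue $\mu$ of $C$, with Jordan sizes $m_1\ge\dots\ge m_k>0$ and minimal real polynomial $q$. Put $r=2$ if $\mu$ is real and $m_k\ge2$, and $r=1$ otherwise. Define

$$W=\ker q(M)^r ,\tag{2.6}$$

and let $C_1,C_2$ be the classes of $M$ on $W$ and $V/W$. Up to a positive factor, $C_1$ is one of the following *blocks*.

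- A **scalar block** has order $k$ and $M=\pm1$.
- A **quadratic block** has order $2k$, satisfies $M+M^{-1}=2\cos\alpha$, and has $k$ Jordan cells for each eigenvalue. It is *elliptic* if $0<\alpha<\pi$ and *parabolic* if $\alpha=0,\pi$.

A *marked operator* is any operator together with an invariant subspace $W$ such that the classes on $W$ and $V/W$ are $C_1$ and $C_2$. It is *regular* if $M\in C$. The next two lemmas are proved in Appendix A.

**Lemma 1.** *The transfer matrix across an interval can be given any nearby value by a small change of the coefficients inside that interval. Along a path of operators this can be done continuously, with no change where none is required.*

**Lemma 2.** *For a regular marked operator, $W$ is given by (2.6). Every marked operator is joined to regular ones by arbitrarily short paths. Two regular marked operators joined by a path of marked operators lie in the same sector.*

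### 2.3 Poles of the free fields: a no-go theorem

Let $W\subset V$ be a subspace of dimension $d$, with Wronskian $\Omega$. The zeros of $\Omega$ have finite order. Away from them $D=D_2D_1$ with $\ker D_1=W$. If $h$ is constant near each zero, then

$$D_h=D_2\,e^{-h}D_1e^{h}$$

equals $D$ near the zeros and is smooth. We use this either with $W$ invariant and $h$ periodic, or with $h$ supported in $(0,2\pi)$ and $D_h$ extended periodically. In both cases (2.3) gives

$$E(D_h)-E(D)=\Big\langle-\frac{\Omega'}{\Omega}h'+\frac d2h'^2\Big\rangle .\tag{2.7}$$

Suppose $\Omega$ has a zero of order $m$. Let $x$ be a coordinate centred there, on a small interval $U=\{|x|<2\delta_0\}$. Take an even cutoff $0\le\chi_\delta\le1$ supported in $\delta/2<|x|<2\delta_0$ and equal to $1$ for $\delta\le|x|\le\delta_0$. Define $h_\delta$, supported in $U$, by

$$h_\delta'=\gamma\,\chi_\delta/x,\qquad\gamma=3m/2d .$$

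Since $\Omega'/\Omega=m/x+O(1)$, the integrand in (2.7) is at most $-m\gamma\chi_\delta/4x^2+O(\chi_\delta/|x|)$. Therefore

$$E(D_{h_\delta})\to-\infty\quad\text{as }\delta\to0 .\tag{2.8}$$

There are two situations in which this can be achieved inside the sector of $D$.

First let $W$ be the space (2.6). The map $e^{-h}D_1e^h$ sends $\ker D_h$ into $D_1V$ locally. It does so globally too, because an element of $D_1V$ is determined by its restriction to any interval. It commutes with the holonomy and has kernel $e^{-h}W$. Hence $(D_{th},e^{-th}W)$, $0\le t\le1$, is a path of marked operators. By Lemma 2, $D_h$ is a limit of operators in the sector of $D$, and (2.8) shows that this sector is unstable.

Second, suppose $D$ is not disconjugate. Then evaluation at some $N$ distinct points of $(0,2\pi)$ has rank below $N$ on $V$. Moving a redundant point slightly can raise the rank by one, so we may assume that it is $N-1$. We obtain a solution $\psi_0$ that is determined up to scale by $N-1$ of these zeros and has a further zero $x_*$.

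Take $W=\mathbb R\psi_0$ and $f=e^h$, with $h$ supported in $(0,2\pi)$. The solutions of $D_h$ are

$$\psi-\frac{\psi_0}{f}\int_0^\phi f'\,\frac{\psi}{\psi_0},\qquad\psi\in V .$$

The holonomy is therefore unchanged if the functional $\Lambda(f):\psi\mapsto\int_0^{2\pi}f'\psi/\psi_0$ vanishes on $V/W$.

Centre $U$ at $x_*$. There $|(e^{h_\delta})'|\le\text{const}\,|x|^{\gamma-1}$ with $\gamma>m$, so $\Lambda(e^{h_\delta})$ stays bounded. To cancel it, let $\mathcal V$ be the convex set of smooth $v$ with $|v|<1$, supported in $(0,2\pi)$ away from $\bar U$ and from the zeros of $\psi_0$.

For $\psi\notin W$, the ratio $\psi/\psi_0$ has a pole at one of the other $N-1$ points. So $\Lambda(v)\psi=-\int v\,(\psi/\psi_0)'$ is unbounded above on $\mathcal V$. The convex set $\Lambda(\mathcal V)$ thus lies in no half-space, and is all of $(V/W)^*$.

We can consequently solve $\Lambda(e^{h_\delta}+v_\delta)=0$ with $v_\delta$ in the convex hull of a fixed finite subset of $\mathcal V$. This adds a bounded amount to (2.7). Since $\Lambda$ is linear, the segment from $f=1$ to $f=e^{h_\delta}+v_\delta$ stays in the sector. The two arguments together prove:

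**Theorem 1 (no-go).** *A sector is unstable if it contains an operator that is not disconjugate, or one for which the Wronskian of (2.6) has a zero.*

## 3 Stability of the elementary blocks

In this section $C$ is a block and $w_1=0$. With $\rho_l=l-\frac{k+1}2$, define

$$S_k=\prod_{l=1}^k(\partial-i\rho_l),\qquad Q_{k,\theta}=\prod_{l=1}^k(\partial-i\rho_l-i\theta)(\partial-i\rho_l+i\theta),\quad 0\le\theta\le\tfrac12 .$$

Their energies are $-c_k$ and $-2c_k-k\theta^2$. We label quadratic blocks by $\theta$, where $\cos\alpha=(-1)^{k-1}\cos2\pi\theta$.

### 3.1 Construction of the disconjugate sectors

**Scalar blocks.** This is the known case of closed convex curves [11]. If $D$ is disconjugate, then $\tau_1(0,s)$ is positive on $(0,2\pi)$ and has zeros of order $k-1$ at both ends. This forces $M=(-1)^{k-1}$.

For this sign $S_k$ is disconjugate, since its solutions are $e^{i(1-k)\phi/2}$ times polynomials of degree below $k$ in $e^{i\phi}$. Throughout its sector, $\tau_j(0,s)/[s(2\pi-s)]^{j(k-j)}$ is continuous and nonzero at both ends. So disconjugacy is open as well as closed, and the whole sector is disconjugate.

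**Quadratic blocks.** Here $N=2k$. We claim that *a sector containing a strictly disconjugate operator is disconjugate*.

Write $M^{\pm1}=\cos\alpha\pm n$, so that $n^2=-\sin^2\alpha$. For $j<k$ the elements of $F_j$ vanish at $0$ to order at least $j+2$. Hence $\tau_j(0,\pm2\pi+t)$ is $(\pm1)^j$ times the Wronskian of $nF_j$ at $t$, up to $O(t^3)$. By (2.5),

$$\tau_{N-j}(t,2\pi)=\tau_j(0,2\pi+t)+O(t^3),\qquad j<k .\tag{3.1}$$

For disconjugate $D$, the left side is non-negative for small $t>0$, and $\tau_j(0,2\pi+t)$ is positive for small $t<0$. So $\tau_j(0,\cdot)$ *cannot have a simple zero at $2\pi$* when $j<k$.

If $\tau_{j-1}(0,2\pi)\ne0$, the orders of vanishing at $0$ in $MF_j$ are $0,\dots,j-2$ and one further value $o$. Then $\tau_j(0,\cdot)$ vanishes at $2\pi$ to order $o-j+1$. A multiple zero therefore requires $M$ to lie in

$$Z_j=\{M\in C:\ MF_j\cap F_{N-j-1}\neq0\}.$$

For $j\le k$ this set has codimension at least two. To see this, fix $M$ and vary the flag.

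- If $\psi$ is not an eigenvector, the requirements $\psi\in F_j$ and $M\psi\in F_{N-j-1}$ impose $N+1$ conditions. The line of $\psi$ has $N-1$ parameters.
- An eigenvector would have to lie in $F_{k-1}$, which imposes $k+1$ conditions. Its line has $k-1$ parameters.

The same count shows that $\tau_j(0,2\pi)=0$ has codimension at least one. So strictly disconjugate operators are dense in any disconjugate sector.

The middle minor needs a separate remark. Up to a fixed sign,

$$\tau_k(0,2\pi)=\det(\psi_1,\dots,\psi_k,n\psi_1,\dots,n\psi_k),\tag{3.2}$$

where the $\psi_i$ are the standard basis of $F_k$. The space $V$ is free of rank $k$ over $\mathbb R[n]$, which is the ring of complex or of dual numbers. Choose a module basis continuously along a path. Then (3.2) is the same determinant formed with this basis, times the norm of a determinant over $\mathbb R[n]$. The norm is non-negative, so $\tau_k(0,2\pi)$ never changes sign in a sector.

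Now start from a strictly disconjugate operator. By Lemma 1, a dense subset of its sector is reached by paths that avoid $Z_1,\dots,Z_k$. At a disconjugate point of such a path, induction on $j$ and (3.1) give $\tau_j(0,2\pi)>0$ for all $j\ne k$. The function $\tau_k(0,\cdot)$ has at worst a simple zero at $2\pi$.

Nearby operators on the path have $\tau_k(0,2\pi)\ge0$, so this zero cannot move into the interval. They are therefore disconjugate. Disconjugacy is thus open and closed along the path, and the claim follows by taking limits.

In the elliptic case *every operator of a disconjugate sector is strictly disconjugate*. Otherwise, let $j\le k$ be least with $\tau_j(0,2\pi)=0$, and take a nonzero $\psi\in F_j$ with $M\psi\in F_{N-j}$. The vectors $\psi$ and $M\psi$ are independent.

- If $j<k$, conjugate $M$ slightly, keeping $\psi$ fixed, so that $M\psi$ vanishes to order exactly $j$. By Lemma 1 this produces a forbidden simple zero inside the sector.
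- If $j=k$, then $F_k$ contains an invariant plane. This plane meets $F_{k-1}$, so $\tau_{k-1}(0,2\pi)=0$, against the choice of $j$.

It remains to exhibit one strictly disconjugate operator for each block. Put $z=e^{i\phi}$. Up to a common power of $z$, the solutions of $Q_{k,\theta}$ are

$$P+\phi R\ \ (\theta=0),\qquad z^{\theta}P+z^{-\theta}R\ \ (0<\theta<\tfrac12),\qquad P+\phi zR\ \ (\theta=\tfrac12).$$

Here $P,R$ are polynomials in $z$ of degree below $k$, except that $\deg P\le k$ and $\deg R\le k-2$ in the last case.

Let $j\le k$, and $j<k$ if $\theta=\frac12$. If a solution vanishes to order $j$ at both $0$ and $2\pi$, then $(z-1)^j$ divides $P$ and $R$. The quotient solves an equation of order $N-2j$, so it cannot vanish to that order unless it is zero. Hence $\tau_j(0,2\pi)\ne0$.

Since $Q_{k,0}=S_k^2$ is disconjugate, continuity shows that $Q_{k,\theta}$ is strictly disconjugate for all $\theta<\frac12$. Its holonomy is the block $\theta$.

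The limit $Q_{k,1/2}$ is disconjugate, but its $n$ has rank only $k-1$. All $\tau_j(0,2\pi)$ with $j\ne k$ are positive. In particular $MF_{k+1}\cap F_{k-1}=0$, so the zero of $\tau_k$ at $2\pi$ is simple. We also have the invariant splitting

$$V=(F_{k-1}\oplus MF_{k-1})\oplus(F_{k+1}\cap MF_{k+1}).$$

The rank of $n$ is used up on the first summand, so $n$ vanishes on the second, which is a plane. Replace it there by a small nilpotent that makes (3.2) positive. Lemma 1 then gives strictly disconjugate operators of the block $\theta=\frac12$ converging to $Q_{k,1/2}$.

Appendix B shows that a block has at most one disconjugate sector, so we have found them all.

### 3.2 The lowest energy from the Toda equation

Let $D$ lie in the disconjugate sector of a scalar or elliptic block of order $N\ge2$. Let $D_*$ be the operator $S_k$ or $Q_{k,\theta}$ of that sector.

We have $\tau_j=\det(\partial_x^a\partial_y^b\tau_1)_{0\le a,b<j}$. Jacobi's determinant identity then gives the familiar Wronskian solution of the Toda equations [15],

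$$\partial_x\partial_y\log\tau_j=\tau_{j-1}\tau_{j+1}/\tau_j^2 .$$

Average over the base point $x$, and set $\varphi_j(s)=\frac12\langle\log(\tau_j\tau_{N-j})(x,x+s)\rangle$. Jensen's inequality gives

$$-\varphi_j''\ \ge\ \exp(\varphi_{j-1}-2\varphi_j+\varphi_{j+1}).\tag{3.3}$$

For $D_*$ this is an equality, because its $\tau_j$ depend only on $s$, and reflection symmetry gives $\tau_j=\tau_{N-j}$.

Put $\Delta_j=\varphi_j-\varphi_j^*$. Then $\Delta_j(0)=0$ and $\Delta_0=\Delta_N=0$. For a scalar block we also have $\Delta_j(2\pi)=0$.

For an elliptic block we have $\Delta_j'(2\pi)=0$ instead. For $j\ne k$ this follows by averaging the logarithm of (3.1) over the base point. For $j=k$, let the $\psi_i$ span the solutions vanishing to order $k$ at $x$. In their Wronskian matrix at $x+t$, one column is $O(t)$ and the others can be taken $O(t^2)$. So there is a real $\beta(x)$ such that, for every complex $\sigma$,

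$$\operatorname{Wr}\big((n+\sigma)\psi_i\big)(x+t)=\operatorname{Wr}(n\psi_i)(x+t)\,\big[1+\sigma\beta(x)t+O(t^2)\big].$$

The first factor on the right is nonzero at $t=0$ by strict disconjugacy. Taking $\sigma=\pm\cos\alpha$ and using (2.5) gives $\varphi_k'(2\pi)=\cos\alpha\,\langle\beta\rangle$.

Taking $\sigma=i\sin\alpha$ shows that the Wronskian of the $e^{i\alpha}$ eigenspace has no zero, and that its phase has derivative $\beta\sin\alpha$. Hence $2\pi\sin\alpha\,\langle\beta\rangle\in k\alpha+2\pi\mathbb Z$. By continuity $\langle\beta\rangle$ is constant on the sector, and $\Delta_k'(2\pi)=0$.

Suppose that the minimum of $\Delta_j(s)/[j(N-j)]$ over $j$ and $s$ is $-\varepsilon<0$. At the minimum, $\Delta_{j-1}-2\Delta_j+\Delta_{j+1}\ge2\varepsilon$, so (3.3) gives $\Delta_j''<0$. This is impossible at an interior minimum, and the boundary conditions exclude both ends. Hence every $\Delta_j\ge0$.

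Finally, the differential equation gives

$$\tau_1(x,x+s)=\frac{s^{N-1}}{(N-1)!}\Big(1-\frac{w_2(x)\,s^2}{N(N+1)}+O(s^3)\Big),$$

and by (2.5) $\tau_{N-1}$ has the same expansion. Therefore

$$0\le\Delta_1(s)=\frac{E(D)-E(D_*)}{N(N+1)}\,s^2+O(s^3),$$

which gives $E(D)\ge E(D_*)$.

For a parabolic block, take a strictly disconjugate $D$. By (3.2), the vectors $\psi_i,M\psi_i$ form a basis, in which $M$ consists of $k$ companion matrices of $t^2-2t\cos\alpha+1$. Varying $\alpha$ and using Lemma 1 exhibits $D$ as a limit of strictly disconjugate elliptic operators. The bound passes to this limit, and then to the whole sector by density. It is sharp because $Q_{k,\theta}$ lies in the sector or in its closure. Combining this with Theorem 1, we obtain:

**Theorem 2.** *A scalar block has a stable sector exactly when $M=(-1)^{k-1}$, and then $\inf E=-c_k$. Every quadratic block has a stable sector, with $\inf E=-2c_k-k\theta^2$. In both cases the stable sector is unique.*

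## 4 The Dual Theory

### 4.1 Factorization of a stable sector

Let $C$ be a class that is not a block, split into $C_1$ and $C_2$ by (2.6).

Suppose $\mathcal O$ is a stable sector for $C$. By Theorem 1 its operators factorize continuously as $D=D_2D_1$, with smooth periodic factors and $\ker D_1=W$. The factors lie in fixed sectors $\mathcal O_1,\mathcal O_2$ for $C_1,C_2$. By Lemma 2, $\mathcal O$ consists of all regular products, and these are dense in $\mathcal O_1\times\mathcal O_2$. So (2.3) gives

$$\inf_{\mathcal O}E=\inf_{\mathcal O_1}E+\inf_{\mathcal O_2}E ,\tag{4.1}$$

and both factors are stable.

Conversely, let $\mathcal O_1$ and $\mathcal O_2$ be stable. By Lemma 2 their regular products lie in a single sector. Follow any path in this sector, starting from such a product. The factorization persists as long as the Wronskian $\Omega$ of (2.6) has no zero.

Until then, $E(D_1)=E(D)-E(D_2)$ is bounded above and $E(\hat D_1)$ is bounded below. By (2.4), $\Omega'/\Omega$ is bounded in $L^2$. So $\max|\Omega|/\min|\Omega|$ on $[0,2\pi]$ is bounded. Since $\Omega$ never vanishes identically, it cannot acquire a first zero. The sector therefore consists of products, and is stable.

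Stable sectors for $C$ thus correspond one to one to pairs of stable sectors for $C_1$ and $C_2$.

### 4.2 Classification and action

For each complex eigenvalue $\mu$ of $C$, list its Jordan sizes $m_1\ge m_2\ge\cdots$, padded with zeros. List the solutions $\lambda_1,\lambda_2,\dots$ of $e^{2\pi\lambda}=\mu$ in order of non-decreasing $|\operatorname{Im}\lambda|$. A tie $\lambda_{i+1}=\bar\lambda_i$ occurs exactly when $\mu$ is real with sign $(-1)^i$. Consider the parity rule

$$m_i-m_{i+1}\ \text{is even whenever $\mu$ is real with sign }(-1)^i,\tag{4.2}$$

and the number

$$E_C=\frac12\sum_\mu\sum_i m_i\operatorname{Re}(\lambda_i^2).\tag{4.3}$$

For a block, Theorem 2 and (2.4) say that a stable sector exists exactly when (4.2) holds, and that $\inf E=E_C$.

In general, passing from $C$ to $C_2$ lowers $m_1,\dots,m_k$ by $r$, for $\mu$ and $\bar\mu$. The only difference that changes is $m_k-m_{k+1}$. For real $\mu$ it either drops by two or goes from $1$ to $0$. So $C$ obeys (4.2) exactly when $C_1$ and $C_2$ do, and $E_C=E_{C_1}+E_{C_2}$. By Section 4.1 and induction on $N$, existence, uniqueness and the value of the infimum extend to every class.

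We next determine the ground states. The energy generates rotations on a symplectic leaf, so a minimizer has constant coefficients [12]. For such an operator, each distinct root gives one Jordan cell, whose size is the multiplicity of the root. Its energy is half the sum of the squared roots.

By the rearrangement inequality this energy is at most $E_C$. Equality holds only if the larger multiplicities go with the smaller $|\operatorname{Im}\lambda|$. Conjugate roots of a real operator have equal multiplicities. So equality requires that all differences in (4.2) vanish and that the operator is

$$D_C=\prod_\mu\prod_i(\partial-\lambda_i)^{m_i}.\tag{4.4}$$

Conversely, if these differences vanish, they vanish for $C_1$ and $C_2$ too. Then $D_C=D_{C_2}D_{C_1}$ is a regular product, and it lies in the stable sector by induction. The same argument shows that the $D_C$ are the only operators with constant coefficients in stable sectors.

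Iterating the factorization gives global coordinates on a stable sector:

$$D=D_p\cdots D_1,\qquad D_i=e^{\Phi_i}\Big(\partial^{d_i}+\sum_{s=2}^{d_i}w_{i,s}\,\partial^{d_i-s}\Big)e^{-\Phi_i},\qquad\sum_id_i\Phi_i=0 .\tag{4.5}$$

The operator in brackets ranges over the stable sector of the $i$-th block. The real field $\Phi_i$ is defined up to a constant, and it shifts by $\log|\mu_i|$ around the circle, where $\mu_i$ is an eigenvalue of that block. The sector is the open dense set on which the product has holonomy $C$. For diagonalizable $C$, distinct blocks share no eigenvalue, and this is no restriction.

Equation (4.5) is a point transformation in (2.2). Define the new momenta by

$$\int d\phi\sum_s\xi_s\,\delta w_s=\int d\phi\sum_i\Big(d_i\,\zeta_i'\,\delta\Phi_i+\sum_s\xi_{i,s}\,\delta w_{i,s}\Big).$$

The momentum of $\Phi_i$ is a derivative because only $\Phi_i'$ enters $D$. The Hamiltonian splits by (2.3) and (2.4), and the action becomes

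$$\boxed{\,I=\kappa\int du\,d\phi\sum_{i=1}^p\Big[d_i\Big(\zeta_i'\dot\Phi_i-\tfrac12\Phi_i'^2\Big)+\sum_{s=2}^{d_i}\xi_{i,s}\dot w_{i,s}+w_{i,2}\Big]\,}\tag{4.6}$$

This completes the proof of our main result.

**Theorem 3.** *Let $N\ge2$, and let $C$ be any holonomy class of determinant one.*

1. *A stable sector with holonomy $C$ exists if and only if (4.2) holds, and it is then unique.*
2. *On this sector, $\inf H=E_C/(8Gc_N)$.*
3. *The infimum is attained if and only if the differences in (4.2) vanish, and then only at $D_C$.*
4. *The dual theory of this sector is (4.6), with the fields (4.5).*

If $C$ has $N$ distinct positive eigenvalues, every $d_i$ is $1$, and (4.6) is the action (1.1) of [1, 4]. A single scalar or elliptic block of order two gives the geometric action of [8], with $w_2=\frac12\{f,\phi\}+\text{const}\cdot f'^2$. The theorem has three further consequences.

**Positive energy.** Minkowski space is $D=S_N$, a single scalar block. Every configuration in its sector has $H\ge-1/8G$, with equality only for $\mathcal M=-1$ and $\mathcal Q_s=0$.

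**Mass gap.** A quadratic block has $E\ge-2c_k-k/4=-c_{k+1}-c_{k-1}$. For $N\ge3$, every other stable sector therefore has $E\ge-\sum c_{n_i}$ for some partition of $N$ into at least two positive parts. Since $c_n$ is convex and $c_0=c_1=0$, this sum is at most $c_{N-1}$. Hence

$$H\ \ge\ -\frac1{8G}+\frac{3}{8G\,(N+1)} .\tag{4.7}$$

The bound is attained by $\partial S_{N-1}$, which is of the form (4.4).

**Conical defects.** The Einstein solution $\mathcal M=-\nu^2$, $\mathcal Q_s=0$, with $\nu>0$, has roots $i\nu(l-\frac{N+1}2)$ for $l=1,\dots,N$. It is of the form (4.4) if $\nu\le1/(N-1)$ or if $1/\nu$ is an integer. If $\nu>1/(N-1)$, then (4.4) requires $i\nu(N-1)/2-i$ to be a root as well, which makes $1/\nu$ an integer. So the defect lies in a stable sector exactly when

$$1/\nu\in\{1,2,\dots,N-2\}\cup[N-1,\infty).$$

## 5 Discussion and Outlook

The free field action is one member of the family (4.6), which covers every sector with energy bounded from below. The stability analysis used only the operator $D$ and the functional $E$. It therefore also classifies the stable sectors of each chiral half of $sl(N,\mathbb R)$ gravity in AdS$_3$.

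This allows an independent comparison. With $h=\frac c{24}(1+E/c_N)$, the gap (4.7) reads $h\ge c/[8(N+1)]$. From the Kac matrix, Afkhami-Jeddi et al. [16] found $h\ge(c-2)/32$ for $W_3$. For degenerate $W_4$ representations without spin 3 charge they found $h\ge(c-3)/40$. Both agree with (4.7) at large $c$.

Moreover, if each eigenvalue has a single Jordan cell, (4.3) gives $E\ge-\frac14\lfloor N/2\rfloor$. This is the large $c$ form of the bound conjectured in [16] for general $N$.

Our results are classical and concern the principal embedding. The agreement suggests that the operators $D_C$ label the semiclassical unitary highest weight representations of $W_N$, which we have not proved. The extension to other gauge algebras also remains open.

## Appendix A: Controlling the holonomy

**Proof of Lemma 1.** Write the equation as $Y'=AY$ with $A$ a companion matrix, and let $T_{yx}$ be the transfer matrix. Then

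$$\delta T_{yx}=\int_x^yT_{ys}\,\delta A(s)\,T_{sx}\,ds ,$$

and the last row of $\delta A$ is arbitrary. The last columns of the $T_{ys}$ span $\mathbb R^N$ as $s$ runs over any interval. Indeed, a covector annihilating them gives a solution of the adjoint system whose last component vanishes on that interval, and such a solution is zero.

The differential is therefore onto. Along a compact path a fixed finite set of variations suffices, and the inverse function theorem applies continuously in the parameter. If $w_1=0$ and the prescribed determinant is one, passing to $\hat D$ restores $w_1=0$. ∎

**Proof of Lemma 2.** Along a path of marked operators, choose bases continuously so that

$$M=\begin{pmatrix}M_1&B\\0&M_2\end{pmatrix}$$

with $M_1,M_2$ fixed. By Lemma 1 it suffices to work with matrices.

The space $W$ is free of rank $k$ over $\mathbb R[t]/q^r$. The $q$-primary part of $V/W$ has $k'\le k$ cyclic summands, with exponents $l_i=m_i-r>0$. Let $v_i$ be their generators, viewed in the second coordinate summand, and put $b_i=q(M)^{l_i}v_i\in W$.

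The linear map $B\mapsto(b_i)$ is onto. Indeed, the vectors $M_2^jv_i$ with $j<l_i\deg q$ are independent, and $b_i$ is $B$ applied to the last of them plus terms involving the earlier ones.

The number of Jordan cells for $\mu$ is $k+k'$ minus the rank of the $b_i$ in $W/qW$ over $\mathbb R[t]/q$. So $M\in C$ requires the $b_i$ to be independent there. If they are independent, they extend to a basis of $W$, and $v_i$ generates a summand of exponent $l_i+r$. Then $M\in C$ and (2.6) holds.

The irregular $B$ thus form an algebraic set of codimension $(k-k'+1)\deg q$. This proves the first two statements. It also proves the third whenever the codimension is at least two, since a generic path then avoids the set.

The remaining case is $q=t-\mu$, $r=2$, $k'=k$. Put $n=M-\mu$ and $l=l_k$. A generic path crosses the irregular hypersurface transversally and finitely often. At each crossing, $b_1,\dots,b_{k-1}$ are independent modulo $nW$, and $b_k$ is outside the submodule they generate, since the exceptions have codimension two.

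We can then complete $b_1,\dots,b_{k-1}$ by a vector $e$ to a basis of $W$, and route the crossing along the transversal line

$$b_k=\sum_{i<k}r_i(n)\,b_i+(z+n)e,\qquad -\delta\le z\le\delta ,$$

where the $r_i$ are fixed polynomials and the other $b_i$ do not change.

The vector $v=v_k-\sum_{i<k} r_i(n)n^{l_i-l}v_i$ satisfies $n^lv=(z+n)e$. So $V$ splits, continuously in $z$, into a part of constant Jordan form and the part with basis $v,nv,\dots,n^lv,e$. On the latter, $n$ is determined by

$$(n+z)e=P(n)v,\qquad S(n)v=-xe,$$

with $P=t^l$, $S=t^l(t-z)$ and $x=z^2$. Replace these data by

$$x=\delta^2,\qquad P=t^l+(-z)^l\Big(\frac{z^2}{\delta^2}-1\Big),\qquad S=\frac{t^{l+2}-xP}{t+z}.$$

Here $S$ is a monic polynomial, and the new data agree with the old at $z=\pm\delta$. The characteristic polynomial is $(t+z)S+xP=t^{l+2}$. The vector $v$ is cyclic because $x\ne0$.

The new path therefore lies in $C$. It shrinks to the crossing point as $\delta\to0$, so Lemma 1 lifts it to operators. ∎

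This detour is an explicit real path in the surface singularity that Kraft and Procesi attach to a minimal degeneration of Jordan forms [17].

## Appendix B: Uniqueness of the disconjugate sector of a block

Take operators $D^{0},D^{1}$ from two disconjugate sectors of the same block, chosen strictly disconjugate in the quadratic case. Let $B_+$ be the group of lower triangular matrices with positive diagonal. It is a convex set.

The holonomies $M^0,M^1$ are conjugate under $B_+$. For a scalar block they are equal. For a quadratic block, Gaussian elimination gives $\psi_j\in F_j\setminus F_{j-1}$, $j\le k$, with positive leading Taylor coefficient and with $M\psi_j$ vanishing to order exactly $j-1$. Positivity of the $\tau_j(0,2\pi)$ makes the leading coefficient of $(-1)^{j-1}M\psi_j$ positive. The basis

$$M\psi_1,\ -M\psi_2,\ \dots,\ (-1)^{k-1}M\psi_k,\ \psi_k,\ \dots,\ \psi_1$$

is then an element of $B_+$, and the matrix of $M$ in it depends only on $\alpha$. So $bM^1b^{-1}=M^0$ for some $b\in B_+$.

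We may also assume $D^0=D^1$ near $\phi=0$. Indeed, interpolating the coefficients on a very short interval changes the holonomy very little, and Lemma 1 undoes the change on another interval.

On $(0,2\pi)$ each operator equals $(\partial-p_N)\cdots(\partial-p_1)$, with $p_j=\partial\log(\tau_j/\tau_{j-1})(0,\cdot)$. Interpolate the $p_j$ linearly. The resulting $D^t$ equals $D^0$ near $0$ and has $\tau_j^t=(\tau_j^0)^{1-t}(\tau_j^1)^t$.

In the quadratic case these minors are positive at $2\pi$, so the transfer matrix $M^t$ stays in the open Bruhat cell. In the scalar case the $p_j$ also agree near $2\pi$, so $M^t$ preserves the flag. In both cases $D^t$ is smooth on $[0,2\pi]$, and by continuity $M^t\in B_+M^0B_+$.

The stabilizer of $M^0$ in $B_+\times B_+$ is isomorphic to $B_+\cap M^0B_+(M^0)^{-1}$, which is convex and so connected. We can therefore choose a path $(\beta_t,\gamma_t)$ in $B_+\times B_+$ from $(1,1)$ to $(b,b)$ with $\beta_tM^t\gamma_t^{-1}=M^0$.

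Apply to the companion system of $D^t$ the gauge transformation that runs linearly from $\gamma_t$ at $\phi=0$ to $\beta_t$ at $\phi=2\pi$. The new systems $Y'=A_tY$ all have transfer matrix $M^0$. Each $A_t$ has a positive superdiagonal and zeros above it, which is a convex condition. Both $A_0$ and $A_1$ are periodic.

Make every $A_t$ periodic by interpolating it with $(1-t)A_0+tA_1$ very near the endpoints. Restore the holonomy by Lemma 1 on an interior interval. The first component of $Y$ then satisfies a monic periodic equation of order $N$ with holonomy in $C$. This equation is $D^0$ at $t=0$ and $D^1$ at $t=1$. The two sectors therefore coincide. ∎
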